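# Lotteries do not help under logit demand: optimal mechanisms for nested logit and GEV buyers

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal selling mechanism for a unit-demand buyer in two standard choice models.

When prices are fixed and the buyer has a private ranking, we prove that an assortment is optimal among all randomized incentive-compatible mechanisms under nested logit. The number of items, nests and levels is arbitrary. This settles the nested logit case of Ma's question "When is assortment optimization optimal?", previously known only in special cases with few items.

When prices are free and values follow a generalized extreme value (GEV) model with an independent outside option, we prove that constant-markup posted prices are optimal among all randomized mechanisms. We also find the optimal auction for many such buyers under a constraint on who can be served.

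## 1. Introduction

Assortment and price optimization usually search over deterministic offers. A seller can also offer lotteries, and these can earn strictly more. We ask whether they do so in the logit family.

### 1.1 Best previous results

**Fixed prices.** Ma [13] formulated mechanism design for fixed-price items and a buyer with a random ranking. He showed that lotteries can beat assortments by an unbounded factor. He also proved that assortments are optimal for Markov chain models (including multinomial logit, MNL), for elimination by aspects, and for MNL mixed with singleton lists.

For nested logit, Ma proved optimality only in special cases with a small number of items. He showed that nested logit is not a Markov chain model, so his main theorem does not apply. The best *assortment* under nested logit can be computed in polynomial time [6, 12]. Whether it is the best *mechanism* remained open.

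**Free prices.** Among *price vectors*, a constant markup is optimal for GEV models with a common price sensitivity [20]. Lotteries over substitutes can beat prices in general [18], and for correlated values the gap is unbounded [4]. Constant-factor bounds hold for independent values and for values with a common additive component [5].

Exact optimality of uniform pricing is known under other distributional assumptions:

- Haghpanah and Hartline [8, 9] require the ratios of the other values to the favorite value to increase stochastically with the favorite value. Logit violates this condition (Remark 10).
- Hashimoto, Kuwahara and Nonaka [10] treat independent power distributions and certain uniform distributions.
- Yang [19] gives more general menu results for comonotonic values.

For MNL, El Housni, Elmachtoub, Sheth and Shi [7] proved that one opaque product, valued at an order statistic of the buyer's values, cannot improve on uniform pricing. They do not consider general mechanisms or nested logit. To my knowledge, the optimal mechanism was not known even for MNL.

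### 1.2 What is new

1. **Theorem 1.** Under nested logit of any size and depth, the expected sales vector of every incentive-compatible fixed-price mechanism is a convex combination of the sales vectors of assortments. Hence an assortment is optimal.
2. **Proposition 6.** This conclusion can fail if the outside option shares a nest with products, or if nests overlap.
3. **Theorem 7.** For GEV values with an independent outside option, any number of goods and any unit costs, constant-markup pricing is optimal among all mechanisms. With many buyers and a constraint on who can be served, Myerson's auction on favorite net values is optimal among all Bayesian incentive-compatible mechanisms.

### 1.3 Method

We start from the method of [7], which has three steps:

- Write the outcome of a nonstandard offer, by inclusion–exclusion, as a signed sum of ordinary logit outcomes.
- Replace the logit denominators by exponential integrals, so that the signed sum becomes the probability of a monotone event.
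- Use the concavity of $\eta(x)=-x\ln x$.

In [7] the event is "at least $k$ successes". We allow every monotone event, which covers every mechanism by a reduction of Ma [13]. We then use a fractional version of the integral to pass through each nest. Concavity of $\eta$ enters through an inequality of Birnbaum, Esary and Marshall [3] from reliability theory.

For free prices, we combine the exponential representation and the same concavity with integration along paths in type space, a method developed in [2, 8].

Throughout, $|y|$ denotes the sum of the coordinates of a nonnegative vector $y$, and $\eta(0)=0$.

## 2. Fixed prices: assortments are optimal under nested logit

### 2.1 Model and statement

We use the model of [13]. Items $i\in N$, with $N$ finite, have fixed prices $r_i$. The buyer's type is a random list $\ell=(\ell_1,\dots,\ell_s)$ of the items she prefers to buying nothing, best first. Let $\mathcal L$ be the support of $\ell$, and write $\ell_{1:k}=\{\ell_1,\dots,\ell_k\}$.

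Offered an assortment $S\subseteq N$, the buyer takes the first item of $S$ on her list, if there is one. Let $\pi(S)\in\mathbb R_+^N$ be the vector of purchase probabilities.

A *mechanism* assigns to each $\ell\in\mathcal L$ a vector $x(\ell)\in\mathbb R_+^N$ supported on $\ell$, with $|x(\ell)|\le1$. It is *incentive compatible* (IC) if
$$
\sum_{j\in\ell_{1:k}}x_j(\ell)\ \ge\ \sum_{j\in\ell_{1:k}}x_j(\ell')\qquad\text{for all }\ell,\ell'\in\mathcal L\text{ and all prefixes }\ell_{1:k}.
$$
Its revenue is $r\cdot\mathbb E\,x(\ell)$. Every assortment is an IC mechanism.

We describe nested logit by an *attraction system*. This is a map $a:2^N\to\mathbb R_+^N$ with $a(\emptyset)=0$ and $W(S):=|a(S)|>0$ for $S\ne\emptyset$. Call it *nested* if it is built by the following rules.

- **Leaf.** $N=\{i\}$ and $a(\{i\})=w_i>0$.
- **Sum.** Given systems $a^1,a^2$ on disjoint sets $N_1,N_2$, put $a(S)=\big(a^1(S\cap N_1),\,a^2(S\cap N_2)\big)$.
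- **Nest.** Given $a$ and $\gamma\in(0,1)$, put $\tilde a(S)=W(S)^{\gamma-1}a(S)$ for $S\neq\emptyset$, and $\tilde a(\emptyset)=0$.

A list distribution is *nested logit* if, for some nested system $a$ and some $w_0>0$,
$$
\pi(S)=\frac{a(S)}{w_0+W(S)}\qquad\text{for all }S\subseteq N. \tag{1}
$$
This is the usual multilevel model, with dissimilarity parameters in $(0,1]$ and the outside option at the root. A nest with parameter $1$ is just a sum. For two levels, with nests $N_m$ and $i\in S\cap N_m$, formula (1) reads
$$
\pi_i(S)=\frac{w_i\big(\sum_{j\in S\cap N_m}w_j\big)^{\gamma_m-1}}{w_0+\sum_{m'}\big(\sum_{j\in S\cap N_{m'}}w_j\big)^{\gamma_{m'}}}.
$$

**Theorem 1.** *For every nested logit list distribution and every IC mechanism $x$,*
$$
\mathbb E\,x(\ell)\in\operatorname{conv}\{\pi(S):S\subseteq N\}.
$$
*In particular, for every price vector, some assortment is optimal among all IC mechanisms.*

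The algorithms of [6, 12] therefore compute an optimal mechanism.

### 2.2 Mechanisms are signed combinations of assortments

A *down-set* is a family $\mathcal D\subseteq2^N$ closed under taking subsets. By inclusion–exclusion, the functions $B\mapsto\mathbf 1[B\cap S=\emptyset]$, for $S\subseteq N$, form a basis of the real functions on $2^N$. So there are unique coefficients $c_S(\mathcal D)$ with
$$
\mathbf 1[B\in\mathcal D]=\sum_S c_S(\mathcal D)\,\mathbf 1[B\cap S=\emptyset]\qquad(B\subseteq N). \tag{2}
$$
For a vector-valued set function $g$, write
$$
g[\mathcal D]=\sum_Sc_S(\mathcal D)\,g(S),\qquad P(g)=\operatorname{conv}\{g(S):S\subseteq N\}.
$$
The coefficients can be negative, so in general $g[\mathcal D]$ need not lie in $P(g)$.

**Lemma 2.** *For any list distribution and any IC mechanism, $\mathbb E\,x(\ell)$ is a convex combination of vectors $\pi[\mathcal D]$ with $\mathcal D$ a nonempty down-set.*

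*Proof.* As in [13], let $f(B)=\max_{\ell'\in\mathcal L}\sum_{j\in B}x_j(\ell')$. This function is nondecreasing, takes values in $[0,1]$, and has $f(\emptyset)=0$. By IC, $f(\ell_{1:k})=\sum_{j\in\ell_{1:k}}x_j(\ell)$. Hence $x_{\ell_k}(\ell)=f(\ell_{1:k})-f(\ell_{1:k-1})$.

For $\theta\in[0,1]$, the family $\mathcal D_\theta=\{B:f(B)\le\theta\}$ is a nonempty down-set, and $1-f(B)=\int_0^1\mathbf 1[B\in\mathcal D_\theta]\,d\theta$. By (2),
$$
x_{\ell_k}(\ell)=\int_0^1\sum_Sc_S(\mathcal D_\theta)\Big(\mathbf 1[\ell_{1:k-1}\cap S=\emptyset]-\mathbf 1[\ell_{1:k}\cap S=\emptyset]\Big)\,d\theta .
$$
The difference in parentheses indicates that type $\ell$ buys $\ell_k$ from $S$. Taking expectations gives $\mathbb E\,x(\ell)=\int_0^1\pi[\mathcal D_\theta]\,d\theta$. ∎

### 2.3 An inequality for monotone events

The next lemma is due to Birnbaum, Esary and Marshall [3]. We include the short proof.

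**Lemma 3.** *Let $h(p_1,\dots,p_d)$ be the probability of an increasing event in $d$ independent bits, where bit $j$ equals $1$ with probability $p_j$. Then*
$$
\sum_j\eta(p_j)\,\partial_jh\ \ge\ \eta(h).
$$

*Proof.* We use induction on $d$. If $d=0$, then $h\in\{0,1\}$ and both sides vanish.

Otherwise put $p=p_d$ and condition on the last bit, so that $h=ph_1+(1-p)h_0$ with $h_1\ge h_0$. By induction and the identity $\eta(xy)=x\eta(y)+y\eta(x)$, the left side is at least
$$
\eta(p)(h_1-h_0)+p\,\eta(h_1)+(1-p)\,\eta(h_0)=\eta(ph_1)-\eta(ph_0)+\eta(h_0).
$$
Let $\delta=p(h_1-h_0)\ge0$, so that $ph_1=ph_0+\delta$ and $h=h_0+\delta$. Since $\eta$ is concave and $ph_0\le h_0$, we have $\eta(ph_0+\delta)-\eta(ph_0)\ge\eta(h_0+\delta)-\eta(h_0)$. The claim follows. ∎

### 2.4 The induction invariant

Call an attraction system $a$ *admissible* if it has the following two properties.

**(A)** There are numbers $m_K\ge0$, for $\emptyset\ne K\subseteq N$, such that $W(S)=\sum_{K:\,K\cap S\ne\emptyset}m_K$ for all $S$.

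**(B)** $a[\mathcal D]\in P(a)$ for every down-set $\mathcal D$.

Property (B) is automatic for $\mathcal D=\emptyset$ and $\mathcal D=2^N$, since then $a[\mathcal D]=0=a(\emptyset)$.

Given (A), attach to each $K$ an independent exponential clock of rate $m_K$, as in the shock model of [14]. Let $B_t$ be the union of the sets whose clocks have rung by time $t$. Then
$$
\Pr[B_t\cap S=\emptyset]=e^{-tW(S)}. \tag{3}
$$

**Lemma 4.** *Let $a$ be admissible and let $\mathcal D$ be a nonempty down-set. For $t\ge0$ put*
$$
H(t)=\sum_Sc_S(\mathcal D)\,e^{-tW(S)},\qquad F(t)=\sum_Sc_S(\mathcal D)\,e^{-tW(S)}a(S).
$$
*Then:*

1. *$H(0)=1$ and $0<H(t)\le1$. If $\mathcal D\ne2^N$, then $H(t)<1$ for $t>0$.*
2. *$F(t)/H(t)\in P(a)$, and $|F(t)|=-H'(t)$.*
3. *$-tH'(t)\ge-H(t)\ln H(t)$.*

*Proof.* (1) By (2) and (3), $H(t)=\Pr[B_t\in\mathcal D]$. We have $B_0=\emptyset\in\mathcal D$ and $\Pr[B_t=\emptyset]>0$. Every item lies in some $K$ with $m_K>0$, so $\Pr[B_t=N]>0$ for $t>0$. If $\mathcal D\neq2^N$, then $N\notin\mathcal D$. These facts give part 1.

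(2) For $B\subseteq N$, define the down-set $\mathcal D/B=\{B'\subseteq N:B\cup B'\in\mathcal D\}$. Evaluating (2) at $B\cup B'$ and using uniqueness of the coefficients gives
$$
c_S(\mathcal D/B)=c_S(\mathcal D)\,\mathbf 1[B\cap S=\emptyset].
$$
By (3), it follows that $F(t)=\mathbb E\,a[\mathcal D/B_t]$.

If $B_t\notin\mathcal D$, then $\mathcal D/B_t$ is empty and $a[\mathcal D/B_t]=0$. Therefore
$$
F(t)/H(t)=\mathbb E\big[\,a[\mathcal D/B_t]\ \big|\ B_t\in\mathcal D\,\big].
$$
This lies in $P(a)$ by (B) and convexity. The identity $|F|=-H'$ follows from $|a(S)|=W(S)$.

(3) The event $B_t\in\mathcal D$ is increasing in the bits "clock $K$ has not rung". These bits equal $1$ with probabilities $p_K(t)=e^{-tm_K}$, and $-tp_K'(t)=\eta(p_K(t))$. Apply the chain rule and Lemma 3. ∎

**Lemma 5.** *Every nested attraction system is admissible.*

*Proof.* We check the three rules.

**Leaf.** Take $m_{\{i\}}=w_i$. The only down-set left to check is $\{\emptyset\}$, and $a[\{\emptyset\}]=a(\{i\})$.

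**Sum.** Property (A) holds with the two families of weights taken together. For (B), let $\mathcal D_j=\mathcal D\cap2^{N_j}$ for $j=1,2$. Restricting (2) to $B\subseteq N_j$ gives $c_T(\mathcal D_j)=\sum_{S:\,S\cap N_j=T}c_S(\mathcal D)$. Thus
$$
a[\mathcal D]=\big(a^1[\mathcal D_1],\,a^2[\mathcal D_2]\big)\in P(a^1)\times P(a^2)=P(a).
$$

**Nest.** Let $a$ be admissible and let $\tilde a=W^{\gamma-1}a$, so that $|\tilde a(S)|=W(S)^\gamma$. We use two standard integrals, valid for $w>0$:
$$
w^\gamma=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty(1-e^{-tw})\,t^{-1-\gamma}\,dt,\qquad
w^{\gamma-1}=\frac1{\Gamma(1-\gamma)}\int_0^\infty e^{-tw}\,t^{-\gamma}\,dt. \tag{4}
$$
By (3), $1-e^{-tW(S)}=\sum_{K:\,K\cap S\neq\emptyset}\Pr[B_t=K]$. The first integral therefore gives (A) for $\tilde a$, with
$$
\tilde m_K=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty\Pr[B_t=K]\,t^{-1-\gamma}\,dt\ \in\ [0,W(N)^\gamma].
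$$

For (B), fix a down-set $\mathcal D\ne\emptyset,2^N$. Let $H$ and $F$ be as in Lemma 4 for the system $a$. The second integral in (4) gives
$$
\tilde a[\mathcal D]=\frac1{\Gamma(1-\gamma)}\int_0^\infty F(t)\,t^{-\gamma}\,dt. \tag{5}
$$
Fix $\rho\in\mathbb R^N$ and let $C=\max_S\rho\cdot\tilde a(S)$. By the separation theorem, it suffices to prove $\rho\cdot\tilde a[\mathcal D]\le C$.

Taking $S=\emptyset$ shows that $C\ge0$. By the definition of $C$, we have $\rho\cdot a(S)\le C|a(S)|^{1-\gamma}$ for every $S$. The function $y\mapsto C|y|^{1-\gamma}$ is concave on $\mathbb R_+^N$, so
$$
\rho\cdot y\le C|y|^{1-\gamma}\qquad\text{for all }y\in P(a). \tag{6}
$$

Put $\Lambda=-\ln H$. By Lemma 4(2), we may apply (6) to $y=F(t)/H(t)$, which has $|y|=\Lambda'(t)$. By Lemma 4(1) and 4(3), $t\Lambda'(t)\ge\Lambda(t)>0$ for $t>0$. Hence
$$
\rho\cdot F(t)\,t^{-\gamma}\ \le\ C\,e^{-\Lambda}\,\Lambda'\,(t\Lambda')^{-\gamma}\ \le\ C\,e^{-\Lambda}\,\Lambda^{-\gamma}\,\Lambda'.
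$$
Integrate over $t>0$ and substitute $s=\Lambda(t)$. The integral of the right side is at most $C\int_0^\infty e^{-s}s^{-\gamma}\,ds=C\,\Gamma(1-\gamma)$. By (5), $\rho\cdot\tilde a[\mathcal D]\le C$. ∎

### 2.5 Proof of Theorem 1

By Lemma 2, it suffices to show that $\pi[\mathcal D]\in P(\pi)$ for every nonempty down-set $\mathcal D$. Fix any $r\in\mathbb R^N$ and let $z=\max_Sr\cdot\pi(S)$.

By (1), the affine inequality $r\cdot y\le z(w_0+|y|)$ holds at every $y=a(S)$, and hence on $P(a)$. The system $a$ is admissible by Lemma 5. Lemma 4(2) then gives
$$
r\cdot F(t)\le z\big(w_0H(t)-H'(t)\big).
$$
Since $1/(w_0+W(S))=\int_0^\infty e^{-t(w_0+W(S))}\,dt$, we obtain
$$
r\cdot\pi[\mathcal D]=\int_0^\infty e^{-w_0t}\,r\cdot F(t)\,dt\ \le\ -z\int_0^\infty\big(e^{-w_0t}H(t)\big)'\,dt=z .
$$
As $r$ was arbitrary, $\pi[\mathcal D]\in P(\pi)$. ∎

## 3. The structural hypotheses are needed

**Proposition 6.** *With four items, an IC mechanism can earn strictly more than every assortment in each of the following models:*

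*(a) two-level nested logit in which the outside option shares a nest with products;*

*(b) cross-nested logit (overlapping nests) with the outside option at the root.*

*Proof.* Both parts use one of the budget-additive lotteries of [13]. Go down the reported list. Give probability $1/2$ to each of items $1,2,3$ and probability $1$ to item $4$, truncating when the total reaches $1$.

No report obtains an item of a set $B$ with probability above
$$
f(B)=\min\Big\{1,\ \tfrac12\#(B\cap\{1,2,3\})+\mathbf 1[4\in B]\Big\}.
$$
The truthful report attains $f$ on each of its prefixes, so the mechanism is IC.

Write $h_S(B)=\mathbf 1[B\cap S\ne\emptyset]$. Checking cases gives $f=\frac12(h_{124}+h_{134}+h_{234}-h_{1234})$. So if $R_S$ denotes the revenue of assortment $S$, the mechanism earns
$$
\tfrac12\,(R_{124}+R_{134}+R_{234}-R_{1234}). \tag{7}
$$

(a) Put the outside option and items $1,2,3$ in one nest, with weights $1,24,24,24$ and $\gamma=1/2$. Item $4$ stands alone with weight $1$. Let $r=(49,49,49,64)$.

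Suppose $S$ contains $k$ of the items $1,2,3$. Put $s=\sqrt{1+24k}$ and $\delta=\mathbf 1[4\in S]$. Then
$$
R_S=\frac{49(s-1/s)+64\delta}{s+\delta}=50-\frac{s+49/s-14\delta}{s+\delta}\le50 .
$$
Equality holds exactly when $\delta=1$ and $s=7$, that is, when $4\in S$ and $k=2$. Thus $R_{1234}<50$, and (7) exceeds $50$.

(b) We approximate Example 1 of [13]. Let $r=(1,1,1,2)$, and consider the six lists $(1,4)$, $(2,4)$, $(3,4)$, $(2,1)$, $(3,1)$, $(3,2)$. For each list $(i,j)$, create a nest with parameter $\varepsilon$, in which $i$ has weight $1$ and $j$ has weight $\varepsilon$. Let $a$ be the sum of the six attraction vectors, let $w_0=1/\varepsilon$, and define $\pi$ by (1).

As $\varepsilon\to0$, each nest's vector tends to the unit vector of the first offered item on its list, or is zero if neither item is offered. So $R_S/\varepsilon$ tends to the total payment of the six lists under $S$.

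If $4\in S$ and $S$ contains $0,1,2,3$ other items, this total is $6,7,7,6$ respectively. If $4\notin S$, it is at most $6$. Expression (7) divided by $\varepsilon$ tends to $7.5$, so the lottery wins for small $\varepsilon$. ∎

## 4. Free prices: the optimal mechanism for GEV buyers

### 4.1 Model and statement

Let $V\in\mathbb R^n$ have a GEV distribution [15]:
$$
\Pr[V\le v]=\exp\big(-G(e^{-v_1},\dots,e^{-v_n})\big).
$$
Here $G$ is positively homogeneous of degree one, and is finite and positive at each unit vector. Let $V_0$ be an independent standard Gumbel variable, the utility of the outside option. For a scale $\sigma>0$, the buyer's willingness to pay for good $i$ is
$$
X_i=\sigma(V_i-V_0).
$$
MNL is the case $G(y)=\sum_iw_iy_i$. Nested, cross-nested and paired combinatorial logit are also included. The seller has unit costs $c\in\mathbb R^n$.

A mechanism is a pair of Borel maps $(x,t)$ defined on a Borel set of types of probability one. The allocation satisfies $x(X)\in\mathbb R_+^n$ and $|x(X)|\le1$, and $t(X)$ is the payment. It is IC and individually rational (IR) if, for all types $X,X'$,
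$$
x(X)\cdot X-t(X)\ \ge\ \max\{0,\ x(X')\cdot X-t(X')\}.
$$
Define
$$
M=\max_i(X_i-c_i),\qquad \kappa=G(e^{-c_1/\sigma},\dots,e^{-c_n/\sigma}),\qquad \varphi(m)=m-\sigma\big(1+\kappa e^{-m/\sigma}\big).
$$
The function $\varphi$ is a continuous increasing bijection of $\mathbb R$. Let $m^*$ be its zero.

**Theorem 7.**

*(a) Every IC and IR mechanism satisfies*
$$
\mathbb E\big[t(X)-c\cdot x(X)\big]\ \le\ \mathbb E\big[\,|x(X)|\,\varphi(M)\big]. \tag{8}
$$

*(b) Posting the prices $c_i+m^*$ maximizes expected profit among all IC and IR mechanisms. The optimal profit is $m^*-\sigma$.*

*(c) For every price vector $p$, no IC and IR mechanism with the same expected sales of each good as $p$ earns more revenue than $p$.*

*(d) Consider finitely many independent buyers $b$, each with her own $G_b,\sigma_b,c_b$. The set of buyers served must lie in a nonempty downward-closed family $\mathcal F$, and each buyer served receives one good. The optimal profit among Bayesian IC, interim IR mechanisms is*
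$$
\mathbb E\max_{A\in\mathcal F}\sum_{b\in A}\varphi_b(M_b).
$$
*It is attained by a deterministic, dominant-strategy IC, ex post IR auction.*

Part (d) covers, for example, the sale of $k$ production slots, each of which can be used to make any of the goods.

### 4.2 Paths through type space

In the proofs we rescale money so that $\sigma=1$. Put $Y=X-c$, and for $q\in(0,1)$ let
$$
m(q)=\ln\frac{\kappa(1-q)}{q}.
$$
Since $1+\kappa e^{-m(q)}=1/(1-q)$, differentiation gives
$$
\big(q\,m(q)\big)'=m(q)-\frac1{1-q}=\varphi(m(q)). \tag{9}
$$

**Lemma 8.** *There are a random curve $y:(0,1)\to\mathbb R^n$ and an independent uniform variable $Q\in(0,1)$ such that $y(Q)$ has the law of $Y$. Almost surely, the curve has these properties:*

1. *$\max_iy_i(q)=m(q)$ for all $q$.*
2. *Each $y_i$ is nonincreasing and locally Lipschitz.*
3. *$\big(q\,y_i(q)\big)'\le\varphi(m(q))$ for every $i$ and almost every $q$.*

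*Proof.* We use the spectral representation of max-stable laws with the supremum norm ([11]; [17, Proposition 5.11], after rescaling the margins). Applied to $V-c$, it gives a random vector $\Theta\in[0,1]^n$ with $\max_i\Theta_i=1$ and $\mathbb E\Theta_i>0$ such that
$$
\Pr[V-c\le v]=\exp\Big(-\kappa\,\mathbb E\max_i\Theta_ie^{-v_i}\Big).
$$
The constant is $\kappa$, as one sees by setting $v=0$. For MNL, $\Theta$ is a random unit coordinate vector.

Let $T_1<T_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. Let $\Theta^1,\Theta^2,\dots$ be copies of $\Theta$, and let $E$ be a unit exponential variable. Take all of these independent.

The event that $\kappa\sup_k\Theta_i^k/T_k\le e^{v_i}$ for all $i$ says that no marked point satisfies $T_k<\kappa\max_i\Theta^k_ie^{-v_i}$. Its probability is the one displayed above. Also, $e^{-V_0}$ is unit exponential. We may therefore take
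$$
e^{Y_i}=\kappa E\,\sup_k\frac{\Theta_i^k}{T_k}.
$$

Put
$$
Q=\frac{T_1}{T_1+E},\qquad R_k=\frac{T_k-T_1}{T_1+E}.
$$
Because $T_1$ and $E$ are independent unit exponentials, $Q$ is uniform and independent of $T_1+E$. The increments $T_k-T_1$ are independent of $(T_1,E)$. Hence $Q$ is independent of the whole sequence $(R_k,\Theta^k)_{k\ge1}$. Moreover $Y=y(Q)$, where
$$
y_i(q)=\ln\big(\kappa(1-q)\big)+\sup_{k:\,\Theta_i^k>0}\big[\ln\Theta_i^k-\ln(q+R_k)\big]. \tag{10}
$$
The index set is almost surely nonempty, and the supremum is at most $-\ln q$.

Property 1 holds because $R_1=0$ and $\max_i\Theta^1_i=1$. Property 2 holds because $\ln(1-q)$ is smooth and decreasing, and each bracket in (10) is decreasing and $1/\varepsilon$-Lipschitz on $[\varepsilon,1)$.

For property 3, write
$$
q\big(m(q)-y_i(q)\big)=\inf_{k:\,\Theta_i^k>0}\Big[q\ln\Big(1+\frac{R_k}q\Big)+q\ln\frac1{\Theta_i^k}\Big].
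$$
The second term in the bracket is nondecreasing in $q$. With $\beta=1+R_k/q$, the first term has derivative $\ln\beta-1+1/\beta$. This is nonnegative by the tangent inequality $\eta(\beta)\le1-\beta$.

An infimum of nondecreasing functions is nondecreasing. So $(qy_i)'\le(qm)'$ almost everywhere, and (9) finishes the proof. ∎

In particular, $M$ has the law of $m(Q)$. Integrating (9) from $0$ gives
$$
\mu\Pr[M>\mu]=\mathbb E\big[\varphi(M)\,\mathbf 1[M>\mu]\big]\qquad(\mu\in\mathbb R). \tag{11}
$$

### 4.3 Proof of Theorem 7

**(a)** Index types by their net values $Y$. Let $\mathcal Y$ be the type set and let $\Pi=t-c\cdot x$ be the profit. For $z\in\mathbb R^n$ define
$$
u(z)=\max\Big\{0,\ \sup_{z'\in\mathcal Y}\big(x(z')\cdot z-\Pi(z')\big)\Big\}.
$$
By IC and IR, $u(z)=x(z)\cdot z-\Pi(z)$ on $\mathcal Y$. Each function in the supremum is nondecreasing and $1$-Lipschitz in the supremum norm. So $u$ is finite everywhere and has the same two properties. Each $Y_i$ is logistic, so $u(Y)$, $x(Y)\cdot Y$ and $\Pi(Y)$ are integrable.

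By Fubini's theorem, almost every curve $y$ of Lemma 8 lies in $\mathcal Y$ for almost every $q$, and these three functions are integrable along it. Fix such a curve and put $U(q)=u(y(q))$.

The function $U$ is nonnegative, nonincreasing and locally Lipschitz. Therefore $U(q)\ge\int_q^1(-U'(s))\,ds$, and Tonelli's theorem gives
$$
\int_0^1U(q)\,dq\ \ge\ \int_0^1\big(-q\,U'(q)\big)\,dq. \tag{12}
$$

If $y(q)\in\mathcal Y$, the function $s\mapsto U(s)-x(y(q))\cdot y(s)$ is minimized at $s=q$. Hence $U'(q)=x(y(q))\cdot y'(q)$ for almost every $q$. Using (12) and then Lemma 8(3),
$$
\begin{aligned}
\int_0^1\Pi(y(q))\,dq&=\int_0^1\big[x(y(q))\cdot y(q)-U(q)\big]\,dq\\
&\le\int_0^1\sum_ix_i(y(q))\,\big(q\,y_i(q)\big)'\,dq\\
&\le\int_0^1|x(y(q))|\,\varphi(m(q))\,dq .
\end{aligned}
$$
Averaging over the curve proves (8). Its right side is well defined because $\varphi(M)^+\le M^+$ is integrable.

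**(b)** By (8), every mechanism earns at most $\mathbb E\,\varphi(M)^+$. The prices $c_i+m^*$ earn $m^*\Pr[M>m^*]$, which equals this bound by (11). Since $\kappa e^{-m^*}=m^*-1$, the purchase probability is $(m^*-1)/m^*$. The profit is therefore $m^*-1$.

**(c)** Put $\mu=1+G(e^{-p_1},\dots,e^{-p_n})$ and introduce auxiliary costs $c_i=p_i-\mu$. By homogeneity, $\kappa e^{-\mu}=\mu-1$, so $m^*=\mu$. By (b), posting $p$ maximizes profit for these costs. A mechanism with the same expected sales has the same expected cost, so its revenue is no larger.

**(d)** Given (8), the argument is the standard one [16, 1]. By independence, each buyer's interim allocation and payment form an IC and IR single-buyer mechanism. Summing (8) over buyers bounds the profit by
$$
\mathbb E\sum_b\mathbf 1[b\text{ is served}]\,\varphi_b(M_b)\ \le\ \mathbb E\max_{A\in\mathcal F}\sum_{b\in A}\varphi_b(M_b).
$$

To attain the bound, serve a maximizing set $A$, breaking ties in a fixed order. Fix the reports of the buyers other than $b$. Since $\varphi_b$ is an increasing bijection, there is a threshold $\mu_b\in(-\infty,\infty]$ such that $b$ is served if $M_b>\mu_b$ and is not served if $M_b<\mu_b$. If she is served, give her a good $i$ that maximizes her reported net value, and charge $c_{b,i}+\mu_b$.

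Buyer $b$ then faces posted prices that do not depend on her report, and truthful reporting selects her best option. So the auction is dominant-strategy IC and ex post IR. By (11), applied conditionally on the other reports, its expected profit from $b$ is $\mathbb E\big[\varphi_b(M_b)\mathbf 1[b\text{ is served}]\big]$. Summing over $b$ gives the bound. ∎

### 4.4 Opaque products, and comparison with earlier conditions

The same curves handle buyers who do not evaluate uncertain goods by expected value. Call $g:\mathbb R^n\to\mathbb R$ a *valuation rule* if it is positively homogeneous of degree one and
$$
g(z)-g(z')\le\max_i\,(z_i-z_i')^+\qquad\text{for all }z,z'.
$$
Examples are single coordinates, expected values of lotteries, order statistics over subsets of goods, and worst-case expected values over sets of lotteries.

**Corollary 9.** *Let costs be zero. Offer a finite menu of options with valuation rules $g_j$ and prices $t_j$, including the null option $(0,0)$. Suppose the buyer maximizes $g_j(X)-t_j$. Then expected revenue is at most $m^*-\sigma$, the revenue of the best uniform price.*

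*Proof.* Along a curve of Lemma 8, let $U(q)=\max_j\big(g_j(y(q))-t_j\big)$. This function is nonnegative, nonincreasing and locally Lipschitz, so (12) holds.

Put $k_j(q)=q\,g_j(y(q))=g_j(q\,y(q))$. The defining inequality for $g_j$ and Lemma 8(3) give $k_j'\le\varphi(m(q))^+$ almost everywhere.

For almost every $q$, the chosen option $j$ satisfies $U'=(g_j\circ y)'$. Its price is therefore
$$
t_j=k_j'-qU'-U\ \le\ \varphi(m(q))^+-qU'-U.
$$
Integrating and using (12) bounds the revenue by $\mathbb E\,\varphi(M)^+$. ∎

The pricing theorem of [7] is the case of MNL with one order-statistic option added to the ordinary goods. Their concluding question about risk-neutral customers is answered by Corollary 9, and with costs by Theorem 7(b).

**Remark 10.** MNL violates the ratio condition of [8, 9] already for two goods and zero costs. In (10), the value of the less preferred good converges to a finite limit as $q\to0$, while $m(q)\to\infty$. So the ratio of the smaller value to the larger tends to $0$ in probability as $M\to\infty$. Given any finite $M>0$, this ratio exceeds $1/2$ with positive probability. It is therefore not stochastically increasing in $M$.

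## 5. Scope

Theorem 1 assumes dissimilarity parameters at most one and an outside option at the root. Theorem 7 assumes quasilinear utility and an independent Gumbel outside option of the same scale as the goods. Part (d) constrains which buyers are served; it does not cover a separate inventory for each good. Neither theorem makes a claim about mixtures of logit models.
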